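\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Q{\mathbf{Q}}\def\Z{\mathbf{Z}}\def\C{\mathbf{C}}\def\A{\mathbf{A}}
\def\Qb{\overline{\mathbf{Q}}}
\def\LL{\mathcal{L}}\def\KK{\mathcal{K}}\def\UU{\mathcal{U}}
\def\p{\mathfrak{p}}\def\PP{\mathfrak{P}}\def\f{\mathbf{f}}
\def\ord{\mathrm{ord}}\def\cyc{\mathrm{cyc}}\def\Sel{\mathrm{Sel}}
\def\Gal{\mathrm{Gal}}\def\Ind{\mathrm{Ind}}\def\Reg{\mathrm{Reg}}

\begin{document}
\title{The exact order of anticyclotomic exceptional zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\f$ be an ordinary Hilbert newform of parallel weight $2$ with $r$ exceptional primes. We show that, for all but a bounded number of CM extensions $K$, its anticyclotomic $L$-invariants are nonzero in all transverse algebraic directions. The exceptional zero then has order exactly $2r$ whenever $L(1,\f/K)\neq0$. We prove similar non-vanishing theorems for abelian varieties with toric reduction, and for non-cyclotomic $p$-adic regulators of elliptic curves of rank one.
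\end{abstract}

\section{Introduction}

\subsection{Non-vanishing for cyclotomic $\Z_p$-extensions}

The conjecture of Mazur, Tate and Teitelbaum \cite{MTT}, proved in weight $2$ by Greenberg and Stevens \cite{GS}, writes the derivative of a $p$-adic $L$-function at an exceptional zero as an $L$-invariant times a classical central value. Formulas of this kind for Hilbert modular forms are due to Spiess \cite{Sp14} and to Barrera, Dimitrov and Jorza \cite{BDJ}.

Such a formula gives the order of the zero only if the $L$-invariants are nonzero, as Greenberg conjectured \cite{Gr94}. For an elliptic curve and a prime with $F_\p=\Q_p$ this follows from the transcendence of the Tate period \cite{BDGG}. To our knowledge it is open in general, already for elliptic curves when $[F_\p:\Q_p]=2$. See \cite{BP} for a recent survey of $L$-invariants of modular forms.

\subsection{Non-vanishing for anticyclotomic $\Z_p$-extensions}

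Let $p$ be an odd prime and $F$ a totally real field of degree $d$. Let $\f$ be a Hilbert newform over $F$ of parallel weight $2$, trivial character and level $\mathfrak n$. Assume that $\f$ is ordinary and that $\p^2\nmid\mathfrak n$ for each $\p|p$. Let $J_1$ be the set of $\p|p$ with $U_\p$-eigenvalue $1$, and assume $r=\sharp J_1>0$.

Fix a totally definite quaternion algebra $B$ over $F$. Call a CM extension $K/F$ {\it admissible} if

$\bullet$ every prime above $p$ splits in $K$;

$\bullet$ every prime factor of $\mathfrak n$ that does not split in $K$ divides $\mathfrak n$ exactly once;

$\bullet$ the discriminant of $B$ is the product of the prime factors of $\mathfrak n$ that are inert in $K$.

\noindent Only finitely many $B$ have an admissible field.

For admissible $K$, Xie \cite{Xie} constructed a $d$-variable anticyclotomic $p$-adic $L$-function, showed that it vanishes to order at least $2r$, and computed its term of degree $2r$. This followed work of Bertolini and Darmon \cite{BD} and of Bergunde and Gehrmann \cite{BG}. When $K=\KK F$ for an imaginary quadratic field $\KK$ in which $p$ splits, restriction to the anticyclotomic tower of $\KK$ gives a one-variable function $L_p(t,\f/K)$. We determine when the lower bound $2r$ is attained.

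\begin{thm}\label{A}
For all but at most $r$ fields $\KK$ such that $p$ splits in $\KK$ and $K=\KK F$ is admissible, we have
$$\ord_{t=0}L_p(t,\f/K)=2r\iff L(1,\f/K)\neq0 .$$
\end{thm}

There is no condition on the Hecke field of $\f$ or on the degrees $[F_\p:\Q_p]$.

To treat all CM fields and other directions we need some terminology. Let $K/F$ be any quadratic extension of number fields, with non-trivial automorphism $c$. A continuous homomorphism $\ell:\A_K^\times/K^\times\to\C_p$ is given on the units above $p$ by $\sum_\sigma s_\sigma\log\circ\,\sigma$, where $\sigma$ runs over the embeddings of $K$. We call $(s_\sigma)$ the {\it type} of $\ell$. The cyclotomic character $\ell_\cyc$ has type $(1,\dots,1)$, and $\ell$ is {\it anticyclotomic} if $s_{\sigma c}=-s_\sigma$ for all $\sigma$.

\begin{defn}
For a field $R$ with $\Qb\subset R\subset\C_p$, let $X_R(K)$ be the space of characters $a\ell_\cyc+\ell^-$, where $a\in R$ and $\ell^-$ is anticyclotomic with type in $R$. Elements of $X_{\Qb}(K)$ are called {\it algebraic}. We say that $\ell$ is {\it transverse} at $\p|p$ if $\p=\PP\PP^c$ splits in $K$ and
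$$\sum_{\sigma\in\Sigma_\PP}(s_\sigma-s_{\sigma c})\neq0,$$
where $\Sigma_\PP$ is the set of embeddings inducing $\PP$.
\end{defn}

For a CM field, the logarithm of the $p$-adic avatar of any algebraic Hecke character is algebraic in this sense. The anticyclotomic character attached to a $p$-ordinary CM type is transverse at every $\p|p$. For anticyclotomic $\ell$, let $L_p(t,\f/K,\ell)$ be the value of the $d$-variable function at $\exp(t\ell)$.

\begin{thm}\label{B}
There is a set of at most $d\sum_{\p\in J_1}[F_\p:\Q_p]\le d^2$ fields with the following property. For every admissible $K$ outside this set, and every algebraic anticyclotomic $\ell$ that is transverse at all $\p\in J_1$,
$$\ord_{t=0}L_p(t,\f/K,\ell)=2r\iff L(1,\f/K)\neq0 .$$
\end{thm}

The excluded set does not depend on $\ell$. Some parts of the next two theorems use the following statement.
\begin{quote}
(S) $p$-adic logarithms of algebraic numbers that are linearly independent over $\Q$ are algebraically independent.
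\end{quote}
This is a special case of the $p$-adic Schanuel conjecture, a proof of which has recently been announced \cite{OAI}. We have not checked that proof, so we list (S) as a hypothesis wherever it is used. Let $\UU$ be the algebraic closure in $\C_p$ of the field generated by the logarithms of all algebraic units.

\begin{thm}\label{C}
Let $A$ be an abelian variety over an arbitrary number field $F$. Assume that at each $\p|p$ it has either good ordinary or split purely toric reduction, and let $J$ be the set of toric primes above $p$. The following holds for all but finitely many quadratic extensions $K/F$.

Let $K_\infty/K$ be a $\Z_p$-extension cut out by a character $\ell$ that is transverse at all $\p\in J$. Assume one of the following.
\begin{itemize}
\item[(a)] $\ell$ is algebraic and $A$ is of $\mathrm{GL}_2$-type over $F$.
\item[(b)] $\ell$ is algebraic and its type is constant on $\Sigma_\PP$ for each $\PP$ above $J$. The latter is automatic if these primes have local degree one.
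\item[(c)] $\ell\in X_\UU(K)$ and {\rm (S)} holds.
\end{itemize}
Then the $L$-invariants $\det\LL_\PP(A,\ell)$ are nonzero for all $\PP$ above $J$. If moreover $\Sel_{p^\infty}(A/K)$ is finite, then $\Sel_{p^\infty}(A/K_\infty)$ is cotorsion, and the rank of $A$ is bounded in $K_\infty/K$.
\end{thm}

In rank one the $L$-invariant is replaced by the extended regulator $\Reg(E/\KK,\ell)$ of the $p$-adic Birch and Swinnerton-Dyer conjecture; see Section \ref{sec:reg}.

\begin{thm}\label{D}
Let $E/\Q$ be an elliptic curve of rank one with split multiplicative reduction at $p$. Consider the imaginary quadratic fields $\KK$ in which $p$ splits and over which $E$ still has rank one. Let $\ell_{s,s'}$ be the character of $\KK$ of type $(s,s')$.
\begin{itemize}
\item[(a)] For fixed $s\neq\pm s'$, we have $\Reg(E/\KK,\ell_{s,s'})\neq0$ for all but at most two $\KK$.
\item[(b)] Assume {\rm (S)}. For all but at most two $\KK$, we have $\Reg(E/\KK,\ell_{s,s'})\neq0$ for all algebraic $s\neq\pm s'$.
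\end{itemize}
\end{thm}

The two omitted directions are the anticyclotomic one, where the regulator is zero by symmetry, and the cyclotomic one.

These results fall short of the full non-vanishing conjectures in two ways. They say nothing about the cyclotomic $\Z_p$-extension. Also, they bound the number of exceptional fields without locating them, whereas one expects that there are none.

\subsection{Strategy}

An idele class character determines a branch of the logarithm at each prime above $p$. The $L$-invariant is therefore the sum of a local term, which we cannot control, and a global term $-\lambda_\PP(\ell)$, which does not involve the modular form. For $F=\Q$ this decomposition appears in \cite{BD} and \cite{Ca}.

We let $K$ vary. The local term stays in a fixed finite-dimensional space. The global term is the logarithm of an element of $\Qb^\times\otimes\Qb$, and the Galois module generated by this element detects the quadratic character of $K/F$. The Baker--Brumer theorem then shows that the two terms cancel for only boundedly many $K$. When the quantity of interest is not linear in $\lambda_\PP(\ell)$, we use (S) instead. Combining these transcendence statements with Galois modules is a familiar device for Leopoldt's and Gross's regulators over a fixed field; see \cite{Br} and \cite{Mak}.

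Section \ref{sec:char} computes $\lambda_\PP(\ell)$, and Section \ref{sec:ind} proves its independence properties. Section \ref{sec:L} deduces a general non-vanishing theorem. Theorems \ref{C} and \ref{D} are proved in Sections \ref{sec:sel} and \ref{sec:reg}, and Theorems \ref{A} and \ref{B} in Section \ref{sec:main}.

\subsection{Notations}

We fix embeddings of $\Qb$ into $\C$ and $\C_p$. Number fields are subfields of $\Qb$, and $G_F=\Gal(\Qb/F)$. We write $\Sigma_K=\mathrm{Hom}(K,\Qb)$, and $\varepsilon_K$ for the quadratic character of $K/F$. The valuation $v$ of $\C_p$ satisfies $v(p)=1$. By $\log$ we mean Iwasawa's logarithm. Its kernel consists of the elements having a positive power in $p^\Z$. In Sections \ref{sec:char}--\ref{sec:sel}, $F$ is any number field of degree $d$.

\section{Characters and branches of the logarithm}\label{sec:char}

Let $\ell:\A_K^\times/K^\times\to\C_p$ be a continuous homomorphism of type $(s_\sigma)$. It is trivial at the infinite places and on the units at the places prime to $p$. Let $\PP|p$, and choose $h>0$ and $\beta\in K^\times$ with $\PP^h=(\beta)$.

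\begin{lem}\label{branch}
The component of $\ell$ at $\PP$ is
$$\ell_\PP=\sum_{\sigma\in\Sigma_\PP}s_\sigma\log\circ\,\sigma-\lambda_\PP(\ell)\,\ord_\PP,
\qquad\text{where}\quad
\lambda_\PP(\ell)=\frac1h\sum_{\sigma\in\Sigma_K}s_\sigma\log\sigma(\beta).$$
\end{lem}
\begin{proof}
The character $\ell_\PP-\sum_{\sigma\in\Sigma_\PP}s_\sigma\log\circ\,\sigma$ is trivial on units, so it equals $-\lambda\,\ord_\PP$ for some $\lambda$. Since $\beta$ is a unit away from $\PP$, we get $0=\ell(\beta)=\sum_{\sigma\in\Sigma_K}s_\sigma\log\sigma(\beta)-\lambda h$.
\end{proof}

Put
$$M=(\Qb^\times\otimes_\Z\Q)/p^\Q,$$
written additively. This is a $\Q[G_\Q]$-module, and $\log:M\to\C_p$ is injective. We extend $\log$ to $M\otimes_\Q R$ by $R$-linearity. The group $G_\Q$ acts on $M\otimes R$ through the first factor only. For $\ell\in X_R(K)$ put
$$\xi_\PP(\ell)=\frac1h\sum_{\sigma\in\Sigma_K}\sigma(\beta)\otimes s_\sigma\in M\otimes R .$$
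Then $\log\xi_\PP(\ell)=\lambda_\PP(\ell)$. Since $N_{K/\Q}\beta\in\pm p^\Z$, we have $\xi_\PP(\ell_\cyc)=0$.

Now let $\KK$ be imaginary quadratic with $p=\p_0\bar\p_0$ split, where $\p_0$ is induced by $\KK\subset\C_p$. Write $\p_0^{h_0}=(\pi)$ and put
$$y_\KK=\frac1{h_0}\log\pi=-\frac1{h_0}\log\bar\pi .$$

\begin{lem}\label{y}
As $\KK$ varies, the numbers $y_\KK$ are linearly independent over $\Q$. In particular they are nonzero and distinct.
\end{lem}
\begin{proof}
No positive power of $\pi$ lies in $p^\Z$, so the class of $\pi$ in $M$ is nonzero. As $\pi\bar\pi=p^{h_0}$, the group $G_\Q$ acts on this class by $\varepsilon_\KK$. Eigenvectors for distinct characters are linearly independent, and $\log$ is injective on $M$.
\end{proof}

\section{Independence of branches}\label{sec:ind}

Let $M_0\subset M$ be the subspace spanned by the algebraic units.

\begin{prop}\label{module}
Let $N$ be $M$ or $M/M_0$, and let $\mathcal S$ be a set of quadratic extensions of $F$. For each $K\in\mathcal S$ choose $\p|p$, a character $\ell\in X_R(K)$ transverse at $\p$, and a prime $\PP|\p$. Let $\xi_K$ be the image of $\xi_\PP(\ell)$ in $N\otimes R$. If the $\xi_K$ span an $R$-space of dimension at most $n$, then $\sharp\mathcal S\le nd$.
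\end{prop}
\begin{proof}
Fix $K\in\mathcal S$, and let $N_K$ be the $R[G_\Q]$-module generated by $\xi_K$. We claim that $\dim_RN_K\le d$, and that $N_K$ contains a nonzero vector on which $G_F$ acts by $\varepsilon_K$.

Adding a multiple of $\ell_\cyc$ changes neither $\xi_K$ nor transversality. So we may assume that $\ell$ is anticyclotomic. The permutation module $R[\Sigma_K]$ is $\Ind_{G_F}^{G_\Q}(1\oplus\varepsilon_K)$. The $(-1)$-eigenspace of $\sigma\mapsto\sigma c$ in it is
$$I_K\cong\Ind_{G_F}^{G_\Q}\varepsilon_K .$$
This module is semisimple of dimension $d$, and it contains $s=\sum s_\sigma\sigma$. By Frobenius reciprocity it has no trivial constituent.

Let $D$ be the quotient of $\Qb^\times\otimes\Q$ by the span of the units. The rule $\sigma\mapsto\sigma(\beta)\otimes h^{-1}$ defines a $G_\Q$-equivariant map $\phi:I_K\to D\otimes R$. The valuation $v$ extends to an $R$-linear form on $D\otimes R$. If $e$ is the ramification index of $\PP$ over $p$, then
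$$v(\phi(s))=\frac1e\sum_{\sigma\in\Sigma_\PP}s_\sigma\neq0$$
by transversality. So $\phi(s)\neq0$. The line spanned by $p$ is a trivial $G_\Q$-module, so it meets $\phi(I_K)$ only in $0$. The quotient of $D\otimes R$ by this line is $(M/M_0)\otimes R$. Hence $\xi_K\neq0$ for both choices of $N$.

Thus $N_K$ is a nonzero subquotient of $I_K$. By semisimplicity it is a quotient of $I_K$. Therefore $\dim N_K\le d$ and
$$\mathrm{Hom}_{G_F}(\varepsilon_K,N_K)=\mathrm{Hom}_{G_\Q}(I_K,N_K)\neq0,$$
which proves the claim.

Now choose $K_1,\dots,K_m\in\mathcal S$, with $m\le n$, such that the $\xi_{K_i}$ span the same space as all the $\xi_K$. The $G_\Q$-module $N_{K_1}+\dots+N_{K_m}$ has dimension at most $nd$. It contains every $\xi_K$, hence every $N_K$, hence an $\varepsilon_K$-eigenvector for every $K\in\mathcal S$. These eigenvectors are linearly independent.
\end{proof}

The Baker--Brumer theorem \cite{Br} says that $p$-adic logarithms of algebraic numbers of valuation zero that are linearly independent over $\Q$ are linearly independent over $\Qb$. Such numbers span $M$, so the theorem says that
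\begin{equation}\label{BB}
\log:M\otimes\Qb\to\C_p\quad\text{is injective}.
\end{equation}

\begin{prop}\label{indep}
Fix a prime $\p|p$ of $F$.
\begin{itemize}
\item[(a)] Let $Z\subset\C_p$ be a $\Qb$-vector space of dimension at most $n$. At most $nd$ quadratic extensions $K/F$ carry an algebraic $\ell$, transverse at $\p$, with $\lambda_\PP(\ell)\in Z$ for some $\PP|\p$.
\item[(b)] Assume {\rm (S)}. Let $Z\subset\C_p$ be an extension of $\UU$ of transcendence degree at most $n$. At most $nd$ quadratic extensions $K/F$ carry an $\ell\in X_\UU(K)$, transverse at $\p$, with $\lambda_\PP(\ell)$ algebraic over $Z$ for some $\PP|\p$.
\end{itemize}
\end{prop}
\begin{proof}
For each such $K$ choose one pair $(\ell,\PP)$.

In case (a), the elements $\xi_\PP(\ell)$ span a space of dimension at most $n$, by (\ref{BB}). Apply Proposition \ref{module} with $N=M$ and $R=\Qb$.

In case (b), extend a $\Q$-basis of $M_0$ to a basis of $M$ by elements $m_i$. By (S), the numbers $x_i=\log m_i$ are algebraically independent over $\UU$. We can write $\lambda_\PP(\ell)=a_0+\sum a_ix_i$ with coefficients in $\UU$, where $\sum m_i\otimes a_i$ is the image of $\xi_\PP(\ell)$ in $(M/M_0)\otimes\UU$. Affine forms with linearly independent linear parts take algebraically independent values at $(x_i)$. So these images span a space of dimension at most $n$. Apply Proposition \ref{module} with $N=M/M_0$ and $R=\UU$.
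\end{proof}

\section{Non-vanishing of $L$-invariants}\label{sec:L}

Fix $\p|p$ and put $d_\p=[F_\p:\Q_p]$.

\begin{defn}
An {\it $L$-datum of rank $g$} at $\p$ is a family $(\LL_\tau)_{\tau\in\Sigma_\p}$ of $g\times g$ matrices over $\C_p$. If $\p$ splits in $K$, $\PP|\p$, and $\ell$ has type $(s_\sigma)$, we put
\begin{equation}\label{Ldef}
\LL_\PP(\ell)=\sum_{\sigma\in\Sigma_\PP}s_\sigma\LL_{\sigma|_F}-\lambda_\PP(\ell)\,I_g .
\end{equation}
\end{defn}

The matrices are arbitrary. For instance, they may be the partial Fontaine--Mazur invariants of a Hilbert modular form of any cohomological weight.

\begin{thm}\label{general}
Fix an $L$-datum of rank $g$ at $\p$. Consider the quadratic extensions $K/F$ carrying a character $\ell$, transverse at $\p$, such that $\det\LL_\PP(\ell)=0$ for some $\PP|\p$. Their number is
\begin{itemize}
\item[(a)] at most $g\,d_\p\,d$, if the $\LL_\tau$ commute and $\ell$ is required to be algebraic;
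\item[(b)] at most $gd$, if $\ell$ is required to be algebraic with type constant on $\Sigma_\PP$;
\item[(c)] at most $g^2d_\p\,d$, if {\rm (S)} holds and $\ell$ is required to lie in $X_\UU(K)$.
\end{itemize}
\end{thm}
\begin{proof}
Restriction to $F$ is a bijection $\Sigma_\PP\to\Sigma_\p$. So the determinant vanishes exactly when $\lambda_\PP(\ell)$ is an eigenvalue of $\sum_{\tau\in\Sigma_\p}s_\tau\LL_\tau$.

In case (a), triangularize the $\LL_\tau$ simultaneously. Every such eigenvalue lies in the $\Qb$-span of their $gd_\p$ diagonal entries. In case (b), it lies in the $\Qb$-span of the $g$ eigenvalues of $\sum_\tau\LL_\tau$. These spaces do not depend on $K$, $\PP$ or $\ell$, so Proposition \ref{indep}(a) applies.

In case (c), the eigenvalue is algebraic over the field generated over $\UU$ by the $g^2d_\p$ entries of the $\LL_\tau$. So Proposition \ref{indep}(b) applies.
\end{proof}

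Suppose that an abelian variety $A$ of dimension $g$ has split purely toric reduction at $\p$. Then $A=T/Y$ as a rigid analytic group over $F_\p$, where $T$ is a split torus and $Y\subset T(F_\p)$ is a lattice. Every homomorphism $\chi:F_\p^\times\to\C_p$ induces a linear map
$$\chi_Y:Y\otimes\C_p\to X_*(T)\otimes\C_p,$$
and $(\ord_\p)_Y$ is bijective. Put $\LL_\tau=(\ord_\p)_Y^{-1}(\log\circ\,\tau)_Y$. By Lemma \ref{branch}, the matrix (\ref{Ldef}) for this datum is
\begin{equation}\label{LA}
\LL_\PP(A,\ell)=(\ord_\p)_Y^{-1}(\ell_\PP)_Y .
\end{equation}
For an elliptic curve with Tate period $q$ this is $\ell_\PP(q)/\ord_\p(q)$.

\begin{rem}
Transversality cannot be dropped from Theorem \ref{general}. Let $E/\Q$ be split multiplicative at $p$, and let $F$ be real quadratic with $p$ inert. For each imaginary quadratic $\KK'$ with $p$ inert, the prime $p\mathcal O_F$ splits in $K=\KK'F$. Let $\ell$ be the anticyclotomic character of $\KK'$ composed with the norm from $K$. Then $\ell_\PP$ is trivial on $\Q_p^\times$, so $\ell_\PP(q)=0$ for all these $K$. The type of $\ell$ on $\Sigma_\PP$ is $(1,-1)$.
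\end{rem}

\section{Selmer groups}\label{sec:sel}

The next lemma extends to tori the usual computation for Tate curves; compare \cite[\S3]{Gr99}.

\begin{lem}\label{local}
Let $k/\Q_p$ be finite, and let $A=T/Y$ over $k$ be as above. Let $k_\infty/k$ be a $\Z_p$-extension with reciprocity map $\chi:k^\times\to\Gal(k_\infty/k)\cong\Z_p$. If $\chi_Y$ is bijective, then $H^1(k_\infty/k,A(k_\infty))$ is finite.
\end{lem}
\begin{proof}
Let $k_n$ be the layer of degree $p^n$, and $G_n=\Gal(k_n/k)$. Since $H^1(k_n,Y)=0$, we have $A(k_n)=T(k_n)/Y$. By Hilbert's Theorem 90,
$$H^1(G_n,A(k_n))=\ker\big(H^2(G_n,Y)\to H^2(G_n,T(k_n))\big).$$
By periodicity and local class field theory, the map on the right is $Y/p^nY\to X_*(T)\otimes\Z/p^n\Z$, the reduction of $\chi_Y$ modulo $p^n$. Its kernel has order at most $|\det\chi_Y|_p^{-1}$, the determinant being taken in integral bases. This bound does not depend on $n$, so the direct limit is finite.
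\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose first that $A$ is of $\mathrm{GL}_2$-type, so that a field $H$ of degree $g$ acts on it up to isogeny. Then $Y\otimes\Q$ and $X_*(T)\otimes\Q$ are one-dimensional over $H$, and every $\chi_Y$ is $H$-linear. So the $\LL_\tau$ lie in $H\otimes\C_p$ and commute. In each of the three cases, the first assertion now follows from Theorem \ref{general}, applied to every $\p\in J$.

For the second assertion we follow the proof of Mazur's control theorem. Put $\Gamma=\Gal(K_\infty/K)$. Since $\Gamma$ has cohomological dimension one, the map
$$H^1(K,A[p^\infty])\to H^1(K_\infty,A[p^\infty])^\Gamma$$
is surjective. Hence the cokernel of $\Sel_{p^\infty}(A/K)\to\Sel_{p^\infty}(A/K_\infty)^\Gamma$ is a subquotient of
$$\bigoplus_w H^1(\Gamma_w,A(K_{\infty,w})),$$
where $w$ runs over the places of $K$. We check that this group is finite.

Infinite places split completely and contribute nothing. If a finite place $w$ is unramified in $K_\infty$, its term is finite, and it is zero when $A$ has good reduction at $w$ \cite[Proposition I.3.8]{Mi}. This covers every $w\nmid p$. At a ramified place of good ordinary reduction the term is finite by \cite[\S4]{Maz}. At a place $\PP$ above $J$, the map $(\ell_\PP)_Y$ is bijective by (\ref{LA}). In particular $\ell_\PP\neq0$, so $\Gamma_\PP\cong\Z_p$, and Lemma \ref{local} applies.

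Thus $\Sel_{p^\infty}(A/K_\infty)^\Gamma$ is finite. By Nakayama's lemma, the Pontryagin dual $X$ of $\Sel_{p^\infty}(A/K_\infty)$ is a finitely generated torsion $\Z_p[[\Gamma]]$-module. For each layer $K_n$, the group $A(K_n)[p^\infty]$ is finite, so $\Sel_{p^\infty}(A/K_n)\to\Sel_{p^\infty}(A/K_\infty)$ has finite kernel. Therefore $\mathrm{rank}\,A(K_n)\le\dim_{\Q_p}X\otimes\Q_p<\infty$.
\end{proof}

\begin{rem}
Case (c) includes $\Z_p$-extensions that do not come from Hecke characters. Let $F$ be imaginary quadratic with $p$ split, and let $K/F$ be quadratic and split at $J$. Let $\epsilon$ be a unit of $K$ of infinite order, and let $\sigma_1,\sigma_2\in\Sigma_K$ extend the two embeddings of $F$. Then $K$ has a unique anticyclotomic $\Z_p$-extension, with
$$(s_{\sigma_1},s_{\sigma_2})=(\log\sigma_2\epsilon,\,-\log\sigma_1\epsilon).$$
Both entries are nonzero elements of $\UU$, so this character lies in $X_\UU(K)$ and is transverse at $J$.
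\end{rem}

\section{$p$-adic regulators}\label{sec:reg}

Let $E$ and $\KK$ be as in Theorem \ref{D}, and let $q$ be the Tate period of $E$. Take $P\in E(\Q)$ of infinite order. After replacing $P$ by a multiple, we may assume that it reduces into the identity component at every prime, and that it is the image of some $u\in1+p\Z_p$ under the Tate uniformization.

The pairing on the extended Mordell--Weil group is defined in \cite[\S II.6]{MTT}; see \cite[Chapter 11]{Ne} for general characters. There is an idele $i(P)\in\A_\Q^\times$, built from the denominator of $P$ and the $p$-adic sigma function, such that up to a nonzero rational factor
\begin{equation}\label{gram}
\Reg(E/\KK,\ell)=\det\begin{pmatrix}
\ell(i(P))&\ell_{\p_0}(u)&\ell_{\bar\p_0}(u)\\
\ell_{\p_0}(u)&\ell_{\p_0}(q)&0\\
\ell_{\bar\p_0}(u)&0&\ell_{\bar\p_0}(q)
\end{pmatrix}.
\end{equation}
We take (\ref{gram}) as our normalization. All we use about $i(P)$ is that it is an idele of $\Q$ independent of $\KK$ and $\ell$.

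Let $H$ be the value of the cyclotomic character of $\Q$ at $i(P)$. Put
$$Q=\log q,\qquad U=\log u,\qquad \Delta=HQ-U^2,\qquad y=\ord_p(q)\,y_\KK .$$
Only $y$ depends on $\KK$. Since $P$ is not torsion we have $U\neq0$, and therefore
\begin{equation}\label{nonzero}
(\Delta,H)\neq(0,0).
\end{equation}

\begin{prop}\label{regformula}
We have
$$\Reg(E/\KK,\ell_{s,s'})=(s+s')\big(ss'Q\Delta+(s-s')^2\,y\,(\Delta-Hy)\big).$$
\end{prop}
\begin{proof}
The restriction of $\ell=\ell_{s,s'}$ to $\A_\Q^\times$ has type $s+s'$, so $\ell(i(P))=(s+s')H$. By Lemma \ref{branch} we have $\ell_{\p_0}(u)=sU$, $\ell_{\bar\p_0}(u)=s'U$, and
$$a:=\ell_{\p_0}(q)=sQ-(s-s')y,\qquad b:=\ell_{\bar\p_0}(q)=s'Q+(s-s')y .$$
The determinant is $(s+s')Hab-U^2(s^2b+s'^2a)$. It remains to substitute
$$ab=ss'Q^2+(s-s')^2y(Q-y),\qquad s^2b+s'^2a=(s+s')\big(ss'Q+(s-s')^2y\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
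Fix $s\neq\pm s'$. By Proposition \ref{regformula} and (\ref{nonzero}), the regulator is a nonzero polynomial in $y$ of degree at most $2$. Distinct fields give distinct $y$ by Lemma \ref{y}. This proves (a).

For (b), suppose that three distinct fields $\KK_i$ carry algebraic pairs $s_i\neq\pm s_i'$ with vanishing regulator. Put $c_i=s_is_i'/(s_i-s_i')^2\in\Qb$. Then
$$y_i\Delta-y_i^2H+c_iQ\Delta=0\qquad(i=1,2,3).$$
By (\ref{nonzero}), the matrix with rows $(y_i,y_i^2,c_i)$ is singular. Thus
$$c_1y_2y_3(y_3-y_2)+c_2y_3y_1(y_1-y_3)+c_3y_1y_2(y_2-y_1)=0 .$$
By Lemma \ref{y} and (S), the $y_i$ are algebraically independent, so all $c_i$ vanish. Then the nonzero polynomial $y(\Delta-Hy)$ has three distinct roots, which is impossible.
\end{proof}

\section{The order of the exceptional zero}\label{sec:main}

We return to the Hilbert newform $\f$ and the algebra $B$. For $\p\in J_1$ and $\tau\in\Sigma_\p$, let $\LL_\tau$ be the $L$-invariant of Teitelbaum type of the transfer of $\f$ to $B$, for the embedding $\tau$ and Iwasawa's logarithm \cite[\S6.5]{Xie}. This is an $L$-datum of rank one that does not depend on $K$. Write $\LL_\PP(\f,\ell)$ for the number (\ref{Ldef}).

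Let $K$ be admissible. Choose a prime $\PP$ above each $\p|p$, and let $\Phi$ be the union of the sets $\Sigma_\PP$. This is a CM type. For $\sigma\in\Phi$, let $\ell^\sigma$ be the anticyclotomic character whose type is $1$ at $\sigma$, $-1$ at $\sigma c$, and $0$ elsewhere. Every anticyclotomic $\ell$ equals $\sum_{\sigma\in\Phi}s_\sigma\ell^\sigma$.

We use the following form of Xie's formula. It is \cite[Theorem 9.2]{Xie} for the trivial character, squared and combined with the interpolation formula \cite[Theorem 5.9]{Xie}:
\begin{equation}\label{xie}
L_p(t,\f/K,\ell)=\frac{L(1,\f/K)}{\Omega_K}\prod_{\p|p,\ \p\notin J_1}e_\p(1)\cdot
\prod_{\p\in J_1}\Big(\sum_{\sigma\in\Phi}s_\sigma\LL_{\p,\sigma}\Big)^2\,t^{2r}+O(t^{2r+1}).
\end{equation}
Here the period $\Omega_K$ and the multipliers $e_\p(1)$, $\p\notin J_1$, are nonzero. If $\sigma\notin\Sigma_\PP$, then $\LL_{\p,\sigma}$ is the value of $\ell^\sigma_\PP$ at a uniformizer. If $\sigma\in\Sigma_\PP$, it is the invariant of Teitelbaum type for the branch $\ell^\sigma_\PP$ of $\log\circ\,\sigma$.

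\begin{lem}\label{compare}
We have $\sum_{\sigma\in\Phi}s_\sigma\LL_{\p,\sigma}=\LL_\PP(\f,\ell)$.
\end{lem}
\begin{proof}
Both sides are linear in $\ell$, so we may take $\ell=\ell^\sigma$. If $\sigma\notin\Sigma_\PP$, Lemma \ref{branch} gives $\ell_\PP=-\lambda_\PP(\ell)\,\ord_\PP$, and both sides equal $-\lambda_\PP(\ell)$. If $\sigma\in\Sigma_\PP$, it gives $\ell_\PP=\log\circ\,\sigma-\lambda_\PP(\ell)\,\ord_\PP$. Adding $x\cdot\ord_\PP$ to the branch adds $x$ to the invariant of Teitelbaum type \cite[\S6.5]{Xie}. So both sides equal $\LL_{\sigma|_F}-\lambda_\PP(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For each $\p\in J_1$, exclude the at most $d_\p d$ fields given by Theorem \ref{general}(a) with $g=1$. For every remaining $K$, and every $\ell$ as in the statement, all the numbers $\LL_\PP(\f,\ell)$ are nonzero. By (\ref{xie}) and Lemma \ref{compare}, the coefficient of $t^{2r}$ is then nonzero exactly when $L(1,\f/K)\neq0$.
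\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $K=\KK F$, and choose each $\PP$ above $\p_0$. Then $\Phi$ consists of the embeddings that are the identity on $\KK$. Put $\ell=\sum_{\sigma\in\Phi}\ell^\sigma$. The function $L_p(t,\f/K)$ is $L_p(t,\f/K,\ell)$ times a nowhere vanishing factor \cite[\S9]{Xie}.

Let $f_\p$ be the residue degree of $\p$. If $\PP^h=(\beta)$, then $N_{K/\KK}\beta$ generates $\p_0^{hf_\p}$. Hence $\lambda_\PP(\ell)=2f_\p\,y_\KK$, and
$$\LL_\PP(\f,\ell)=\sum_{\tau\in\Sigma_\p}\LL_\tau-2f_\p\,y_\KK .$$
By Lemma \ref{y}, for each $\p\in J_1$ this vanishes for at most one $\KK$. The theorem now follows from (\ref{xie}) and Lemma \ref{compare}.
\end{proof}

\end{document}
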